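\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[Continuity of the Nazarov--Sodin constant]{A short proof of the continuity of the Nazarov--Sodin constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg and Wigman proved that the {\em Nazarov--Sodin constant} of a band-limited stationary Gaussian field on the plane depends continuously on the spectral measure. We give a short self-contained proof of their theorem, in which atomic and degenerate measures need no separate treatment. The constant is the expected reciprocal area of the nodal domain of the origin. We show that this reciprocal is uniformly integrable, and that it is an almost surely continuous function of the field.
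\end{abstract}

\maketitle

\section{Introduction}

Let $B(1)\subseteq\R^{2}$ be the closed unit disc, and $\Pc$ the set of Borel probability measures on $B(1)$ that are invariant under $y\mapsto -y$. With the weak-$*$ topology, $\Pc$ is compact and metrizable. Each $\rho\in\Pc$ is the {\em spectral measure} of a centred stationary Gaussian field $f_{\rho}:\R^{2}\rightarrow\R$, whose covariance function is
\begin{equation}
\label{eq:cov}
r_{\rho}(x)=\E[f_{\rho}(0)\cdot f_{\rho}(x)]=\int_{B(1)}\cos(2\pi\langle x,y\rangle)\,d\rho(y).
\end{equation}
The field has unit variance, and we take its version with $C^{\infty}$ sample paths.

\subsection{The nodal count and the Nazarov--Sodin constant}

The {\em nodal components} of a function $g$ are the connected components of $\{g=0\}$, and its {\em nodal domains} are those of $\{g\ne 0\}$. We write $\Nc(g;R)$ for the number of nodal components contained in the square $\Dc_{R}=[-R,R]^{2}$. The Nazarov--Sodin constant of $\rho$ is
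\begin{equation}
\label{eq:cNS def}
c_{NS}(\rho)=\lim_{R\rightarrow\infty}\frac{\E[\Nc(f_{\rho};R)]}{4R^{2}}.
\end{equation}
Nazarov and Sodin \cite{NS16,So} established this limit, together with a law of large numbers, when $\rho$ has no atoms and is not supported on a line. Kurlberg and Wigman \cite{KW}, in work announced in \cite{KW15}, showed that the limit exists for every $\rho\in\Pc$ and is continuous in $\rho$. The purpose of this note is to prove their theorem by a simpler argument.

\subsection{Statement of results on the plane}

For a continuous function $g:\R^{2}\rightarrow\R$ let $G_{x}(g)$ be the nodal domain containing $x$ (empty if $g(x)=0$), and put
$$A_{x}(g)=\area(G_{x}(g))\in[0,\infty],$$
with the conventions $1/\infty=0$ and $1/0=\infty$. We first identify the limit \eqref{eq:cNS def}.

\begin{proposition}
\label{prop:formula}
Let $\rho\in\Pc$.
\begin{enumerate}
\item
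\label{it:formula}
The limit \eqref{eq:cNS def} exists, and
\begin{equation}
\label{eq:formula}
c_{NS}(\rho)=\E\left[\frac{1}{A_{0}(f_{\rho})}\right]<\infty.
\end{equation}
Moreover, for every $R>0$,
\begin{equation}
\label{eq:rate}
0\le c_{NS}(\rho)\cdot 4R^{2}-\E[\Nc(f_{\rho};R)]\le 16R+1.
\end{equation}
\item
\label{it:dichotomy}
Almost surely $G_{0}(f_{\rho})$ is either bounded or of infinite area.
\end{enumerate}
\end{proposition}

The identity \eqref{eq:formula} was pointed out by Nazarov and Sodin \cite[\S 1.1.3]{NS16} for the fields they consider, and \eqref{eq:rate} is an explicit form of \cite[Proposition 1.1]{KW}. The main result is the following.

\begin{theorem}[Kurlberg--Wigman {\cite[Theorem 1.3]{KW}}]
\label{thm:cont}
The function $c_{NS}:\Pc\rightarrow\R_{\ge 0}$ is continuous in the weak-$*$ topology.
\end{theorem}

As in \cite{KW}, it follows that the values of the constant fill an interval.

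\begin{corollary}
\label{cor:range}
We have $c_{NS}(\Pc)=[0,c_{\max}]$ with $0<c_{\max}<\infty$.
\end{corollary}

\subsection{Statement of results for arithmetic random waves}

Let $n\ge 1$ be a sum of two squares, and $\Lambda_{n}=\{\lambda\in\Z^{2}:\|\lambda\|^{2}=n\}$. The arithmetic random wave on the torus $\R^{2}/\Z^{2}$ is
$$f_{n}(x)=\sum_{\lambda\in\Lambda_{n}}a_{\lambda}e^{2\pi i\langle x,\lambda\rangle},$$
where the $a_{\lambda}$ are standard complex Gaussians, independent except that $a_{-\lambda}=\overline{a_{\lambda}}$. Let $\Nc(f_{n})$ be its total number of nodal components, and $\mu_{n}\in\Pc$ the uniform measure on $\Lambda_{n}/\sqrt{n}$. We also recover the asymptotics of the mean in \cite[Theorem 1.5]{KW}; the other parts of that theorem are not discussed here.

\begin{corollary}
\label{cor:torus}
We have $\E[\Nc(f_{n})]=c_{NS}(\mu_{n})\cdot n+O(\sqrt{n})$, with an absolute implied constant. If $\mu_{n_{j}}\Rightarrow\mu$ and $n_{j}\rightarrow\infty$, then $\E[\Nc(f_{n_{j}})]/n_{j}\rightarrow c_{NS}(\mu)$.
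\end{corollary}

\section{Discussion and outline of the proof}

\subsection{The earlier proof}

Kurlberg and Wigman compare the nodal counts of two fields directly. They reduce the problem to a fixed large square by a tiling argument, using a two-dimensional Kac--Rice estimate. On that square they couple the fields and match their nodal components outside an exceptional event, by means of coupling and stability lemmas from \cite{So}. The contribution of the exceptional event is controlled by a bound on the number of small domains, quoted from \cite{NS09,SW}. This requires $\nabla f_{\rho}(0)$ to be non-degenerate, so limit measures supported on a line need a second argument.

Beliaev, McAuley and Muirhead \cite{BMM} extended the theorem to other levels, under non-degeneracy assumptions, relying on the argument of \cite{KW} for the dependence on $\rho$. We know of no other proof.

\subsection{Key ideas of the proof of Theorem \ref{thm:cont}}

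By \eqref{eq:formula}, only one nodal domain matters, and only its area. If $\rho_{j}\Rightarrow\rho$ then $f_{\rho_{j}}\rightarrow f_{\rho}$ in law, and $A_{0}$ is continuous at almost every sample of $f_{\rho}$ (Lemma \ref{lem:area}). The theorem thus reduces to the uniform integrability of $1/A_{0}$.

This comes from one application of Taylor's formula (Lemma \ref{lem:small}). If $A_{0}(f)<\pi t^{2}$, then $|f(0)|\le 2Mt^{2}$ and $\|\nabla f(0)\|\le Mt$, where $M$ bounds the Hessian near the origin. We need a probability bound by a power of $t$ greater than $2$. The value $f(0)$ already supplies almost $t^{2}$, so a {\em single} partial derivative supplies the rest. We use the one of larger variance. For a band-limited field that variance also controls the Hessian, and so the bound is uniform on all of $\Pc$.

Several ingredients are borrowed. Formula \eqref{eq:formula} is the analogue of the classical expression for the number of clusters per vertex in percolation \cite[Chapter 4]{Gr}. The principle that a small domain forces both $f$ and $\nabla f$ to be small is due to Nazarov and Sodin \cite{NS16,So}. Areas of nodal domains under perturbation were studied by Beliaev and Wigman \cite{BW}, and weak convergence on function spaces was applied to nodal counts by Ingremeau \cite{In}. Our contribution is to base the proof on \eqref{eq:formula}, and to give the uniform estimate that makes this possible. The proofs quote only textbook results.

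\section{The nodal domain of the origin}

Throughout this section $f=f_{\rho}$ and $r=r_{\rho}$ with $\rho\in\Pc$ arbitrary, and all implied constants are absolute.

\subsection{Preliminaries}

We give $C(\R^{2})$ the topology of locally uniform convergence. Since $y\in G_{x}(g)$ means that $g$ has no zero on some path from $x$ to $y$,
\begin{equation}
\label{eq:open}
\{(g,x,y):\: y\in G_{x}(g)\}\ \text{ is open in }\ C(\R^{2})\times\R^{2}\times\R^{2}.
\end{equation}
In particular, the areas and events considered below are measurable.

By a covariance computation, in the decomposition
\begin{equation}
\label{eq:regression}
f(x)=f(0)\cdot r(x)+h(x)
\end{equation}
the smooth Gaussian field $h$ is independent of $f(0)$. As $r$ is even, we have $\nabla f(0)=\nabla h(0)$, so $\nabla f(0)$ is also independent of $f(0)$.

Define $\sigma\in[0,1]$ by $\sigma^{2}=\int\|y\|^{2}d\rho(y)$. Differentiating \eqref{eq:cov} gives, for every multi-index $\alpha\ne 0$,
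\begin{equation}
\label{eq:var}
\var(\partial^{\alpha}f(x))=(2\pi)^{2|\alpha|}\int_{B(1)}y^{2\alpha}\,d\rho(y)\le(2\pi)^{2|\alpha|}\sigma^{2}.
\end{equation}
Sobolev's inequality \cite[\S 5.6]{Ev} states that
$\max_{B(1)}|g|^{10}\le C\int_{B(1)}(|g|^{10}+\|\nabla g\|^{10})$
for smooth $g$. Applying it to $\partial^{\alpha}f$ and taking expectations, we obtain
\begin{equation}
\label{eq:sup}
\E\Big[\max_{B(1)}|\partial^{\alpha}f|^{10}\Big]=O(\sigma^{10}),\qquad |\alpha|=1,2.
\end{equation}

\subsection{Singular zeros and small domains}

The next two lemmas are proved in \S~\ref{sec:local proofs}. The first is a form of Bulinskaya's lemma.

\begin{lemma}
\label{lem:regular}
Almost surely $f$ has no singular zeros, i.e. no points where $f$ and $\nabla f$ both vanish.
\end{lemma}

\begin{lemma}
\label{lem:small}
For $s>0$ we have $\prob(A_{0}(f)<s)=O(s^{5/4})$. Consequently,
\begin{equation}
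\label{eq:moment}
\sup_{\rho\in\Pc}\E\big[A_{0}(f_{\rho})^{-6/5}\big]<\infty.
\end{equation}
\end{lemma}

\subsection{Proof of Proposition \ref{prop:formula}}

\begin{proof}
By Lemma \ref{lem:regular}, the nodal set is a.s. a smooth one-dimensional submanifold, and so has zero area. By the Jordan curve theorem, taking the outer boundary is a bijection from the bounded nodal domains to the compact nodal components; its inverse sends a closed curve to the domain adjacent to it from the inside. Since $\Dc_{R}$ is closed and convex, it contains a bounded domain if and only if it contains its outer boundary. Thus $\Nc(f;R)$ is also the number of nodal {\em domains} contained in $\Dc_{R}$.

Let $\Zc_{R}$ be the number of zeros of $f$ on $\partial\Dc_{R}$. By Rice's formula \cite[Chapter 3]{AW}, a smooth centred stationary Gaussian process $X$ of unit variance has on average $\frac{1}{\pi}\sqrt{\var(X')}$ zeros per unit length. (If $\var(X')=0$, then $X$ is a.s. a nonzero constant, and the formula still holds.) By \eqref{eq:var} this density is at most $2$ on each side of the square, whence
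\begin{equation}
\label{eq:Rice}
\E[\Zc_{R}]\le 16R.
\end{equation}

A nodal domain $G$ contributes $\area(G\cap\Dc_{R})/\area(G)$ to the integral of $1/A_{x}(f)$ over $\Dc_{R}$. This contribution is at most $1$, and equals $1$ if $G\subseteq\Dc_{R}$. Every other domain that meets $\Dc_{R}$ contains a component of $\partial\Dc_{R}\setminus f^{-1}(0)$, so there are at most $\Zc_{R}+1$ of those. Therefore
$$
\Nc(f;R)\le\int_{\Dc_{R}}\frac{\mathbf{1}_{\{G_{x}(f)\text{ bounded}\}}}{A_{x}(f)}\,dx
\le\int_{\Dc_{R}}\frac{dx}{A_{x}(f)}\le\Nc(f;R)+\Zc_{R}+1.
$$
Taking expectations and using stationarity, we find that
\begin{equation*}
\begin{split}
\E[\Nc(f;R)]&\le 4R^{2}\cdot\E\left[\frac{\mathbf{1}_{\{G_{0}(f)\text{ bounded}\}}}{A_{0}(f)}\right]\\
&\le 4R^{2}\cdot\E\left[\frac{1}{A_{0}(f)}\right]\le\E[\Nc(f;R)]+16R+1,
\end{split}
\end{equation*}
where all terms are finite by \eqref{eq:moment}. This proves part (\ref{it:formula}). Dividing by $4R^{2}$ and letting $R\rightarrow\infty$ also shows that the two middle expectations are equal. Hence $1/A_{0}(f)=0$ a.s. on the event that $G_{0}(f)$ is unbounded, which is part (\ref{it:dichotomy}).
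\end{proof}

\subsection{Proofs of the local lemmas}
\label{sec:local proofs}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
We use the usual transversality argument. By \eqref{eq:cov}, $r$ is positive on the disc $U=\{\|x\|<1/4\}$, and by \eqref{eq:regression} we have $f/r=f(0)+h/r$ there. If $f$ has a singular zero in $U$, then so does $f/r$, and $-f(0)$ is a critical value of the smooth function $h/r$ on $U$. By Sard's theorem these critical values form a set of measure zero. Since $f(0)$ has a density and is independent of $h$, the event has probability zero. Countably many translates of $U$ cover the plane, and stationarity completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
If $\sigma=0$, then $f$ is constant and $A_{0}(f)=\infty$ a.s., so let $\sigma>0$. It is enough to consider $s=\pi t^{2}$ with $0<t\le 1/2$. Let $M$ be the maximum over $B(1)$ of the operator norm of the Hessian of $f$. We claim that, on the almost sure event $f(0)\ne 0$,
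\begin{equation}
\label{eq:Taylor}
A_{0}(f)<\pi t^{2}\quad\Longrightarrow\quad |f(0)|\le 2Mt^{2}\ \text{ and }\ \|\nabla f(0)\|\le Mt.
\end{equation}

Indeed, suppose that $A_{0}(f)<\pi t^{2}$ and, say, $f(0)>0$. Choose a unit vector $u$ with $\nabla f(0)=\|\nabla f(0)\|\cdot u$. The closed disc with centre $tu$ and radius $t$ is
$$\{x:\:\|x\|^{2}\le 2t\langle x,u\rangle\}\subseteq B(1).$$
It is connected, contains the origin, and has larger area than $G_{0}(f)$, so it contains a zero $x$ of $f$. By Taylor's formula,
$$
0=f(x)\ge f(0)+\|\nabla f(0)\|\langle x,u\rangle-\frac{M}{2}\|x\|^{2}
\ge f(0)+\frac{\|x\|^{2}}{2}\left(\frac{\|\nabla f(0)\|}{t}-M\right).
$$
The last bracket must be negative, and $f(0)\le M\|x\|^{2}/2\le 2Mt^{2}$. This proves \eqref{eq:Taylor}.

Since $\sigma\le 1$, and $f(0)$ is independent of $\nabla f(0)$, it follows that
\begin{equation*}
\begin{split}
\prob(A_{0}(f)<\pi t^{2})&\le\prob\big(M>\sigma t^{-1/4}\big)\\
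&\quad+\prob\big(|f(0)|\le 2t^{7/4}\big)\cdot\prob\big(\|\nabla f(0)\|\le\sigma t^{3/4}\big).
\end{split}
\end{equation*}
The first term is $O(t^{5/2})$ by \eqref{eq:sup} and Markov's inequality. By \eqref{eq:var}, the variances of $\partial_{1}f(0)$ and $\partial_{2}f(0)$ add up to $4\pi^{2}\sigma^{2}$, so one of them is at least $\sigma^{2}$. The second term is therefore $O(t^{7/4}\cdot t^{3/4})=O(t^{5/2})$ as well. This is the asserted tail bound, and \eqref{eq:moment} follows because $6/5<5/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}: continuity in the spectral measure}

\subsection{Perturbing one nodal domain}

\begin{lemma}
\label{lem:area}
Let $g$ be a smooth function without singular zeros, with $g(0)\ne 0$, and suppose that $G_{0}(g)$ is either bounded or of infinite area. Then the map $A_{0}:C(\R^{2})\rightarrow[0,\infty]$ is continuous at $g$.
\end{lemma}

\begin{proof}
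Write $G=G_{0}(g)$, assume without loss of generality that $g(0)>0$, and let $g_{j}\rightarrow g$ in $C(\R^{2})$. By \eqref{eq:open}, each point of $G$ lies in $G_{0}(g_{j})$ for all large $j$. Fatou's lemma gives $\liminf A_{0}(g_{j})\ge\area(G)$, which settles the case of infinite area.

Now let $G$ be bounded. By the implicit function theorem, each point of $\partial G$ has a neighbourhood that the nodal set cuts along an arc into two connected parts, with $g>0$ on one and $g<0$ on the other. The positive part lies in $G$, so $g<0$ at the points of this neighbourhood outside $\overline{G}$. Since $\partial G$ is compact, for every sufficiently small $\epsilon>0$ we have $g<0$ on the compact set $\{x:\dist(x,G)=\epsilon\}$. For large $j$ the function $g_{j}$ is also negative on this set, while $g_{j}(0)>0$. Hence
$$G_{0}(g_{j})\subseteq\{x:\:\dist(x,G)<\epsilon\}.$$
Letting $j\rightarrow\infty$ and then $\epsilon\rightarrow 0$ yields $\limsup A_{0}(g_{j})\le\area(\overline{G})=\area(G)$.
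\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

\begin{proof}
Let $\rho_{j}\Rightarrow\rho$ in $\Pc$. By \eqref{eq:cov} the covariance functions converge pointwise, so the finite-dimensional distributions of $f_{\rho_{j}}$ converge to those of $f_{\rho}$. Each $f_{\rho_{j}}(0)$ is standard Gaussian. By \eqref{eq:sup} and stationarity, the expected maximum of $\|\nabla f_{\rho_{j}}\|$ on any fixed disc is bounded in $j$. The Arzel\`a--Ascoli theorem then shows that the laws of the $f_{\rho_{j}}$ are tight, and hence $f_{\rho_{j}}\rightarrow f_{\rho}$ in law in $C(\R^{2})$.

By Lemma \ref{lem:regular} and Proposition \ref{prop:formula}(\ref{it:dichotomy}), almost every sample of $f_{\rho}$ satisfies the hypotheses of Lemma \ref{lem:area}. Convergence in law is preserved by Borel maps that are a.s. continuous at the limit \cite[Theorem 2.7]{Bi}, so
$$\frac{1}{A_{0}(f_{\rho_{j}})}\rightarrow\frac{1}{A_{0}(f_{\rho})}\qquad\text{in law}.$$
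These variables are uniformly integrable by \eqref{eq:moment}, so their expectations converge \cite[Theorem 3.5]{Bi}. By \eqref{eq:formula}, this says that $c_{NS}(\rho_{j})\rightarrow c_{NS}(\rho)$.
\end{proof}

\section{Proofs of the corollaries: the range of $c_{NS}$ and the toral count}

\begin{proof}[Proof of Corollary \ref{cor:range}]
As $\Pc$ is compact and convex, Theorem \ref{thm:cont} shows that $c_{NS}(\Pc)$ is a compact interval. It contains $c_{NS}(\delta_{0})=0$. To find a positive value we use the barrier idea of \cite{NS09}. If $\rho$ is the uniform measure on the unit circle, then $r_{\rho}(x)=J_{0}(2\pi\|x\|)$ is negative on some circle $\Gamma$ centred at the origin. Given $h$ in \eqref{eq:regression}, every sufficiently large positive value of $f_{\rho}(0)$ makes $f_{\rho}$ negative on $\Gamma$. Thus $G_{0}(f_{\rho})$ is bounded with positive probability, and $c_{NS}(\rho)>0$ by \eqref{eq:formula}.
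\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
We argue as in \cite{KW}. Up to a constant factor, the field $g_{n}(x)=f_{n}(x/\sqrt{n})$ on $\R^{2}$ has the law of $f_{\mu_{n}}$. The square $\Dc_{R}$ with $R=\sqrt{n}/2$ is a fundamental domain for $\sqrt{n}\,\Z^{2}$. The components that avoid its boundary contribute equally to $\Nc(f_{n})$ and to $\Nc(g_{n};R)$, and each count includes at most $\Zc_{R}$ others. The first assertion now follows from \eqref{eq:rate} and \eqref{eq:Rice}, and the second from Theorem \ref{thm:cont}.
\end{proof}

\end{document}
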